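\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}_1}
\newcommand{\Mean}{\cN_{\mathrm{Mean}}}
\newcommand{\Mode}{\cN_{\mathrm{Mode}}}
\newcommand{\All}{\cN_{\mathrm{All}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\sgn}{sign}

\title{Testing Forecast Rationality When Every Forecaster Has Her Own Measure of Central Tendency}
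\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A point forecast may be a mean, a median, a mode or a compromise between them, and different forecasters may choose differently. We determine exactly what rationality implies in this situation when predictive distributions are unimodal but unobserved. Every population of such forecasters is observationally equivalent to one containing only mean and mode forecasters, and an explicit family of moment inequalities exhausts the testable implications. We construct tests and confidence sets that are valid in finite samples and at every horizon, given only a bound on second moments. With i.i.d.\ data, they detect every alternative that any test can detect. Our test of the entire class attains the minimax rate $T^{-1/3}$ against Lipschitz alternatives and is optimal up to logarithms at each unimodal alternative. When all forecasters share the same loss weights, we obtain a confidence set that is valid and rate optimal on the whole simplex of weights.

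\medskip\noindent\textbf{J.E.L. Codes:} C12, C14, C53, D84

\section{Introduction}

Surveys of expectations usually ask for one number and leave open which summary of the respondent's beliefs it should be. When beliefs are skewed, a forecast that looks biased as a mean may be correct as a median or a mode. There is little reason for all respondents to resolve this ambiguity in the same way, and a test of rationality should allow them to differ.

Dimitriadis, Patton and Schmidt (2019), henceforth DPS, treat the case in which all forecasts minimize one common convex combination of the mean, median and smoothed mode losses. Their main result (Theorem 3.4 and Corollary 3.6) gives an asymptotic confidence set for the weights, following Stock and Wright (2000). An empty set rejects rationality for the class. The result concerns one-step forecasts. It requires mixing, smooth densities, bandwidth conditions and an approximate martingale condition, their Assumption 3.3(D), which they verify only at the mode and for mean--median combinations.

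Two natural hypotheses lie outside that framework. Convex combinations of the \emph{values} of the three functionals generally have no identification function, and DPS conclude that they cannot be tested directly (their Section S.5). Moreover, a rational population containing several types of forecaster is generally rejected once non-constant instruments are used (their Section S.6).

We solve the problem for the hypothesis that each forecast is \emph{some} convex combination of the mean, median and mode of a unimodal predictive distribution, with weights that vary arbitrarily across forecasters and dates. The absence of an identification function rules out an exact moment equality, but it leaves room for moment inequalities. We find all of them (Theorem \ref{thm:char}). They show that the median, the intermediate combinations and a large family of robust location measures add nothing observable to a population of pure mean and pure mode forecasters. For unimodal forecast errors, the inequalities reduce to a one-parameter family (Theorem \ref{thm:closed}).

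We then strengthen the inferential result of DPS in three ways. Theorem \ref{thm:sets} gives confidence sets for arbitrary families of centrality measures, including theirs. Coverage holds in finite samples at any horizon, without mixing, smoothness or condition (D), and with i.i.d.\ data the sets eventually exclude every measure that can be excluded. Theorem \ref{thm:test} gives an explicit test of the entire class, with lower bounds on what any test can achieve. Theorem \ref{thm:common} returns to common weights and obtains the optimal detection rate at every point of the simplex. Finite-sample validity has a price, since we need a known moment bound. Remark \ref{rem:nec} shows that some such bound is unavoidable.

Engelberg, Manski and Williams (2009) compare point forecasts with the three functionals using \emph{observed} subjective distributions. D'Haultfoeuille, Gaillac and Maurel (2021) characterize rationality of mean forecasts with unobserved information, and Doval et al.\ (2024) study which choices some information structure can rationalize. For the mode alone, Paul and Kuchibhotla (2025) give finite-sample confidence sets, and Wang and Ramdas (2026) describe the valid test functions and construct consistent tests. The role of convex hulls in testability is classical; see Strassen (1965) and Larsson, Ruf and Ramdas (2026). Our contribution is to compute the hull for measures of central tendency and to find the resulting limits on power. We borrow instrument cubes from Andrews and Shi (2013), truncation from Catoni (2012), the multiscale approach from D\"umbgen and Walther (2008), and the splitting of multi-step forecasts into subsequences from Henzi and Ziegel (2022).

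Section \ref{sec:content} derives the implications of rationality, Section \ref{sec:tests} develops the tests, and Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Rationalizing Forecasts of Central Tendency}\label{sec:content}

\subsection{Forecasts, Information and Hypotheses}

For $t=1,\dots,T$, let $X_t$ be a forecast of $Y_{t+h}$, where $1\le h\le T$. Write $\eps_t=Y_{t+h}-X_t$, which is the opposite of the sign convention in DPS. The forecasters' information is an unobserved filtration $(\cF_t)$. The forecast and an observed instrument $Z_t\in\R^k$, which may include $X_t$, are $\cF_t$-measurable, and $\eps_t$ is $\cF_{t+h}$-measurable. A cross-section of independent respondents is covered by taking $h=1$ and adding the records of earlier respondents to $\cF_t$.

Let $Q_t$ be the law of $\eps_t$ given $\cF_t$, and write $Qg=\int g\,dQ$. Let $\cP$ be the set of laws on $\R$ with finite mean. We give it the Wasserstein topology, which is generated by the maps $Q\mapsto Qg$ for continuous $g$ of at most linear growth (Villani, 2009, Theorem 6.9). A notion of rationality is a nonempty set $\cN\subset\cP$, and the corresponding hypothesis is
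\[
\mathbb H_0(\cN):\quad Q_t\in\cN\ \text{ a.s.\ for all }t.
\]
Let $\mix(\cN)$ consist of the laws in $\cP$ of the form $\int Q\,\pi(dQ)$, where $Q\in\cN$ for $\pi$-almost every $Q$. Under $\mathbb H_0(\cN)$, the law of $\eps_t$ given $Z_t$ lies in $\mix(\cN)$.

\subsection{A General Class of Centrality Measures}

A finite measure is \emph{unimodal about $M$} if, apart from a possible atom at $M$, it has a density that is nondecreasing on $(-\infty,M)$ and nonincreasing on $(M,\infty)$. The mode $M$ need not be unique. We use two standard facts (Dharmadhikari and Joag-Dev, 1988, Chapter 1). By Khintchine's theorem, the laws unimodal about $M$ are the mixtures of uniform laws on possibly degenerate intervals with endpoint $M$. Weak limits of unimodal laws are unimodal, and limits of their modes are modes of the limit.

\begin{definition}\label{def:central}
A \emph{central score} is a function $\psi(y)=y\,w(|y|)$, with $\psi(0)=0$, where $w$ is positive and nonincreasing on $(0,\infty)$. The set $\All$ consists of all $Q\in\cP$ that are unimodal about some $M$ and satisfy $M\cdot Q\psi\le0$ for some $Q$-integrable central score $\psi$.
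\end{definition}

Let $\Theta$ be the unit simplex in $\R^3$. For $\beta\in\Theta$, let $\cN_\beta$ be the closed set of unimodal laws in $\cP$ satisfying
\[
\beta_1\,\mathrm{Mean}+\beta_2\,\mathrm{Median}+\beta_3M=0\quad\text{for some mode }M.
\]
We write $\Mean$ and $\Mode$ for the first and third vertices. Every $\cN_\beta$ is contained in $\All$. Indeed, if $M>0$, then the mean or the median is nonpositive, and we can take $\psi(y)=y$ or $\psi(y)=\sgn(y)$. The case $M<0$ is symmetric, and $M=0$ is immediate.

For unimodal beliefs, $\All$ also contains Huber and $L^p$ location forecasts, $1\le p\le2$. It contains every loss combination of DPS with a Gaussian kernel, for all weights and bandwidths, since their scores have $w(y)=a_1+a_2/y+a_3e^{-y^2/(2\delta^2)}$ with $a_i\ge0$. Under $\mathbb H_0(\All)$, the choice among these measures may depend on $t$ and on private information in any way.

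\subsection{The Testable Implications of Rationality}

Let $\cG$ be the set of Borel functions $g$ of at most linear growth such that $g(0)\le0$ and both $g$ and $y\mapsto g(-y)$ satisfy
\begin{align}
\int_0^b g(y)\,dy&\le0&&\text{for all }b>0,\label{G1}\\
\int_{-a}^b g(y)\,dy+\frac{a^2-b^2}{2b}\,g(b)&\le0&&\text{for all }a>b>0.\label{G2}
\end{align}

\begin{theorem}\label{thm:char}
For $P\in\cP$, the following are equivalent:
\begin{enumerate}
\item $P\in\mix(\All)$;
\item $P\in\mix\big(\bigcup_{\beta\in\Theta}\cN_\beta\big)$;
\item $P\in\mix(\Mean\cup\Mode)$;
\item $Pg\le0$ for all $g\in\cG$.
\end{enumerate}
\end{theorem}

We denote this set of laws by $\cC$. Once forecasters are allowed to differ, forecasts and realizations can never establish that anyone uses a measure other than the mean or the mode.

Rationality nevertheless has content. Laws in $\Mode$ satisfy $(Qy)^2\le\frac34Qy^2$ (Johnson and Rogers, 1951), and laws in $\Mean$ do so trivially. By (c) and Jensen's inequality, the bound holds on all of $\cC$. Hence no function of the instruments can explain more than three quarters of the second moment of the errors. Uniform errors on $[0,1]$ attain this bound.

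One family of inequalities is especially useful. For $c>\eta\ge0$, let
\[
\varphi_{c,\eta}(y)=y\,\one\{\eta<y\le c\}+y\,\one\{y<-c\}.
\]
If a measure $P$ has a density with right limit $f_0$ at zero, put $D_P(c)=P\varphi_{c,0}-c^2f_0/2$.

\begin{theorem}\label{thm:closed}
Every $P\in\cC$ satisfies
\begin{equation}\label{tooth}
P\varphi_{c,\eta}\le\frac{c^2-\eta^2}{2\eta}\,P(0,\eta]\qquad\text{for all }c>\eta>0.
\end{equation}
If $P\in\cP$ is unimodal about some $M>0$, then the following are equivalent:
\begin{enumerate}
\item $P\in\cC$;
\item $D_P(c)\le0$ for all $c>0$;
\item $P=pP_1+(1-p)P_2$ for some $p\in[0,1]$, $P_1\in\Mean$ and $P_2\in\Mode$.
\end{enumerate}
\end{theorem}

The case $M<0$ follows by reflection. As an example, take the triangular density $f_b(y)=(1-|y-b|)_+$, whose mean, median and mode all equal $b$. We have $D'(c)=c\{f_b(c)+f_b(-c)-f_b(0)\}$. For $0<b<1/3$, the maximum of $D$ is attained at $c=(1+b)/2$, and integration gives
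\begin{equation}\label{triangle}
\max_{c>0}D(c)=(1-b)(b^2+4b-1)/8.
\end{equation}
For $b\ge1/3$ we have $D(2b)>0$. These errors are therefore rationalizable exactly when $|b|\le\sqrt5-2$, or about $0.58$ standard deviations.

\section{Evaluating Forecasts of Central Tendency}\label{sec:tests}

Throughout, $\alpha\in(0,1)$ is fixed, $T\ge2$ and $n=T/h$. After dividing the errors by a known bound on their scale, we impose the following condition.

\begin{assumption}\label{ass}
$T^{-1}\sum_{t=1}^T\E[\eps_t^2]\le1$.
\end{assumption}

\begin{remark}\label{rem:nec}\normalfont
Neither a tail bound nor the shape restriction in $\All$ can simply be dropped. For $q\in(0,1)$, mix a point mass at $y$, with weight $1-q$, and the uniform law between $y$ and $-y(2-q)/q$. The result lies in $\Mean$. Integrating over $y$ shows that every $P\in\cP$ is within total variation distance $q$ of $\cC$. Without a tail bound, the power of any test is thus at most its size, as in Bahadur and Savage (1956). If arbitrary shapes were allowed, the same conclusion would follow by moving mass $q$ into a sharp peak at zero.
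\end{remark}

\subsection{Confidence Sets for the Measure of Centrality}

Enumerate as $(B_j,g_j)$, $j\ge1$, all pairs of the following kind. The set $B_j$ is a half-open dyadic cube in $\R^k$. The function $g_j$ is 1-Lipschitz, vanishes at zero, and has finitely many linear pieces with rational knots and slopes. Let $s_j(\cN)=\sup_{Q\in\cN}Qg_j$. We reject $\cN$ if, for some $j$ with $s_j(\cN)<\infty$,
\begin{equation}\label{general}
\frac1T\sum_{t=1}^T\one\{Z_t\in B_j\}\big\{g_j(\eps_t)-s_j(\cN)\big\}>j\sqrt{\frac2{\alpha n}}.
\end{equation}
For any family of hypotheses, the members that are not rejected form a confidence set.

\begin{theorem}\label{thm:sets}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item With probability at least $1-\alpha$, no true hypothesis $\mathbb H_0(\cN)$ is rejected.
\end{enumerate}
Now let $\cN$ be closed, let $h$ be fixed, and let $(\eps_t,Z_t)$ be stationary and ergodic. Write $P_Z$ for the law of $\eps_1$ given $Z_1$.
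\begin{enumerate}[resume]
\item If $P_Z\notin\mix(\cN)$ with positive probability, then almost surely $\cN$ is rejected for all large $T$.
\item If the data are i.i.d.\ and $P_Z\in\mix(\cN)$ a.s., then their distribution is that of a process satisfying $\mathbb H_0(\cN)$. No level-$\alpha$ test then rejects with probability above $\alpha$.
\end{enumerate}
\end{theorem}

With i.i.d.\ data, the confidence set thus recovers the sharp identified set, one hypothesis at a time. The family $(\cN_\beta)$ gives a confidence set for weights on the functional values. Taking $\cN$ to be the laws for which zero minimizes a given DPS loss covers their class at every weight vector, and needs no unimodality. Taking $\cN=\Mean\cup\Mode$ tests $\All$, because by Theorem \ref{thm:char} the two sets have the same $s_j$. If the moment bound is finite but unknown, multiplying the threshold by $\log T$ preserves (b) and gives (a) asymptotically.

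\subsection{A Rationality Test for the Entire Class}

We next build a test from \eqref{tooth}. Define
\[
I=\{2^i:i\in\mathbb Z,\ T^{-3}\le2^i\le2\},\qquad J=\{iT^{-4}:i=1,\dots,T^5\},
\]
and set $\gamma=\alpha/6$, $x=\log\{|I|(|I|+|J|)/\gamma\}$ and $\tau=\sqrt{\gamma x/n}$. Let $\eta_0$ be the largest element of $I$ not exceeding $n^{-1/3}$. Put $x_{\eta,\lambda}=\log(1/\gamma)$ if $\eta=\lambda=\eta_0$, and $x_{\eta,\lambda}=x$ otherwise. With $\chi(u)=\max\{-1,\min\{u,1\}\}$, let
\begin{align*}
\widehat A_{c,\eta}&=\frac1{T\tau}\sum_{t=1}^T\chi\big(\tau\varphi_{c,\eta}(\eps_t)\big),\\
\widehat U_\eta&=\min_{\lambda\in I,\ \lambda\le1}(1+\lambda)\Big(\frac1T\sum_{t=1}^T\one\{0<\eps_t\le\eta\}+\frac{x_{\eta,\lambda}}{n\lambda}\Big).
\end{align*}
We reject if, for the errors or for their negatives,
\begin{equation}\label{test}
\widehat A_{c,\eta}-\frac{2\tau}{\gamma}>\frac{c^2-\eta^2}{2\eta}\,\widehat U_\eta\qquad\text{for some }\eta\in I\text{ and }c\in J\text{ with }\eta<c.
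\end{equation}
To use instruments, apply the test to $v_t\eps_t$ for an observed $\cF_t$-measurable $v_t\in[-1,1]$. This preserves the null hypothesis and Assumption \ref{ass}.

We measure departures from rationality in two ways. Let $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$, and let $H(P)$ be the infimum of $H(P,Q)$ over $\cC_1=\{Q\in\cC:Qy^2\le1\}$. If $P$ has a continuous density and $\check P$ is its reflection, let
\[
\rho(P)=\sup_{c>0}\frac{\max\{D_P(c),D_{\check P}(c)\}}{1+c^2}.
\]
For unimodal $P$, Theorem \ref{thm:closed} shows that $\rho(P)=0$ exactly when $P\in\cC$.

\begin{theorem}\label{thm:test}
\begin{enumerate}
\item Under Assumption \ref{ass} and $\mathbb H_0(\All)$, the test \eqref{test} rejects with probability at most $\alpha$.
\end{enumerate}
Now let $h=1$, and let the errors be i.i.d.\ with law $P$ and the instrument constant.
\begin{enumerate}[resume]
\item There is a constant $C=C(\alpha)$ such that the test has power at least $1-\alpha$ against every unimodal $P$ with $Py^2\le1/2$ and
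\[
H(P)^2\ge C(\log T)^2/T.
\]
Every level-$\alpha$ test has power at most $\alpha+\sqrt T\,H(P)$.
\item Let $L\ge2$, and consider laws with $Py^2\le1$ and an $L$-Lipschitz density. There are $C=C(\alpha,L)$ and $c_*=c_*(\alpha)>0$ such that the test has power at least $1-\alpha$ whenever $\rho(P)\ge CT^{-1/3}$. For every $T$, some unimodal law of this kind has $\rho(P)\ge c_*T^{-1/3}$, and no level-$\alpha$ test has power above $2\alpha$ against it.
\end{enumerate}
\end{theorem}

Part (b) compares our test with one designed for a known alternative. At each unimodal alternative, ignorance of that alternative costs at most a squared logarithm in sample size. Part (c) gives the exact minimax rate over Lipschitz alternatives, with no smoothness imposed under the null.

\subsection{Forecasters with Common Weights}

A researcher willing to assume common weights and smooth densities can test a narrower hypothesis. The expected mode loss of DPS is $-\delta^{3/2}$ times a smoothed density, so at fixed weights it vanishes as $\delta\to0$. Absorbing the scale factors into the weights gives the limiting criterion
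\[
\tfrac12\theta_1\E[(x-Y)^2]+\theta_2\E|x-Y|-\theta_3f_Y(x).
\]
For an error law $Q$ with density $q$, its first-order condition is
\[
\Delta_\theta(Q):=\theta_1\,Qy+\theta_2\,Q\sgn+\theta_3\,q'(0)=0.
\]
Fix an integer $s\ge2$ and a bounded $K$ supported in $[-1,1]$ with $\int u^jK(u)\,du=\one\{j=1\}$ for $0\le j<s$. Set $\delta=n^{-1/(2s+1)}$ and
\begin{gather*}
S(\theta)=\frac1T\sum_{t=1}^TZ_t\big\{\theta_1\eps_t+\theta_2\sgn(\eps_t)+\theta_3\delta^{-2}K(\eps_t/\delta)\big\},\\
\bar\Delta(\theta)=\frac1T\sum_{t=1}^TZ_t\Delta_\theta(Q_t),\qquad r(\theta)=n^{-1/2}+\theta_3\,n^{-(s-1)/(2s+1)}.
\end{gather*}

\begin{theorem}\label{thm:common}
Suppose that each $Q_t$ has an $s$ times differentiable density with $q_t\le L$ and $|q_t^{(s)}|\le L$, and that $T^{-1}\sum_t\E[\|Z_t\|^2(1+\eps_t^2)]\le L$.
\begin{enumerate}
\item There is $C=C(\alpha,L,s,K)$ such that, with probability at least $1-\alpha$, the set
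\[
\{\theta\in\Theta:\|S(\theta)\|\le Cr(\theta)\}
\]
contains every $\theta$ with $\bar\Delta(\theta)=0$ and no $\theta$ with $\|\bar\Delta(\theta)\|>2Cr(\theta)$.
\item Let $h=1$ and $Z_t=1$, and let $L$ exceed a constant depending on $s$. There is $c_*=c_*(\alpha,s)>0$ such that, for every $T$, some i.i.d.\ process in this class has $\bar\Delta(\theta)\ge c_*r(\theta)$ for all $\theta$. Under this process, any confidence set with coverage $1-\alpha$ over the class excludes any given $\theta$ with probability at most $2\alpha$.
\end{enumerate}
\end{theorem}

For $s=3$, the smoothness assumed by DPS, the optimal rate is $T^{-1/2}+\theta_3T^{-2/7}$. Their Theorem 2.9 approaches the rate $T^{-2/7}$ at the mode vertex but does not attain it. The kernel and two-point arguments used here are standard (Romano, 1988; Donoho and Liu, 1991). The gain is that the statement holds on the whole simplex and at any horizon, without mixing or condition (D).

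\section{Conclusion}\label{sec:concl}

Rationality remains testable when each forecaster chooses her own measure of central tendency. Its content is exactly that of a population of mean and mode forecasters, and it can be tested in finite samples at the optimal rate. The hypothesis is much weaker than that of common weights, as the triangular example shows. A rejection of common weights therefore need not indicate irrationality.

Some questions remain. We have not determined the exact logarithmic factor in Theorem \ref{thm:test}(b), and the power statements of that theorem concern independent errors. Our critical values are conservative, and we have not studied their numerical performance.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Andrews, D. W. K. and Shi, X. (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.

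Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.

Dharmadhikari, S. and Joag-Dev, K. (1988). \emph{Unimodality, Convexity, and Applications}. Academic Press.

D'Haultfoeuille, X., Gaillac, C. and Maurel, A. (2021). Rationalizing rational expectations: characterizations and tests. \emph{Quant. Econ.} 12, 817--842.

Dimitriadis, T., Patton, A. J. and Schmidt, P. W. (2019). Testing forecast rationality for measures of central tendency. arXiv:1910.12545. Numbering refers to the revised version.

Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 633--667.

Doval, L., Eilat, R., Liu, T. and Zhou, Y. (2024). Revealed information. arXiv:2411.13293.

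D\"umbgen, L. and Walther, G. (2008). Multiscale inference about a density. \emph{Ann. Statist.} 36, 1758--1785.

Engelberg, J., Manski, C. F. and Williams, J. (2009). Comparing the point predictions and subjective probability distributions of professional forecasters. \emph{J. Bus. Econ. Statist.} 27, 30--41.

Henzi, A. and Ziegel, J. F. (2022). Valid sequential inference on probability forecast performance. \emph{Biometrika} 109, 647--663.

Johnson, N. L. and Rogers, C. A. (1951). The moment problem for unimodal distributions. \emph{Ann. Math. Statist.} 22, 433--439.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Larsson, M., Ruf, J. and Ramdas, A. (2026). A complete characterization of testable hypotheses. arXiv:2601.05217.

Paul, M. and Kuchibhotla, A. K. (2025). Finite sample valid confidence sets of mode. arXiv:2503.23711.

Romano, J. P. (1988). On weak convergence and optimality of kernel density estimates of the mode. \emph{Ann. Statist.} 16, 629--647.

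Stock, J. H. and Wright, J. H. (2000). GMM with weak identification. \emph{Econometrica} 68, 1055--1096.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.

Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

Wang, H. and Ramdas, A. (2026). E-values and sequential power-one tests for monotonicity and unimodality. arXiv:2604.20612.
\par}

\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs}

The proofs use three lemmas, which are stated and proved in Section \ref{sec:lemmas}.

\begin{proof}[Proof of Theorem \ref{thm:char}]
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) follow from inclusion.

\emph{(a)$\Rightarrow$(d).} By Lemma \ref{lem:split}(a), (c), (d) and reflection, each law in $\All$ is a convex combination of a law in $\Mean$ and a law in $\Mode$. It therefore suffices to prove $Qg\le0$ for $g\in\cG$ and $Q$ in one of these two sets. For $Q\in\Mode$, this follows from Khintchine's theorem, \eqref{G1} and $g(0)\le0$.

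Let $Q\in\Mean$, and assume by symmetry that it has a mode $M>0$. Then $Q$ is a mixture of uniform laws with endpoint $M$, whose midpoints have mean zero. Every mean-zero law is a mixture of mean-zero laws on at most two points. We may thus assume that $Q$ is either uniform on $[-M,M]$, and hence in $\Mode$, or a mean-zero mixture of two uniform laws whose other endpoints are $-a<-M$ and $z>-M$.

If $z\le0$, then again $Q\in\Mode$. If $z=M$, then $Q$ is proportional to Lebesgue measure on $[-a,M]$ plus an atom of mass $(a^2-M^2)/(2M)$ at $M$, and \eqref{G2} applies.

In the remaining case, put $b=\min\{M,z\}>0$ and $b'=\max\{M,z\}$. Up to a constant, the density of $Q$ is $1$ on $(-a,b)$ and some $v>0$ on $(b,b')$. If $v\le1$, then $Q\in\Mode$. Otherwise, the zero mean gives $v=(a^2-b^2)/(b'^2-b^2)$, so $b'<a$. The function $R(y)=(a^2-y^2)^{-1}\int_{-a}^yg$ is locally absolutely continuous on $(0,a)$. By \eqref{G2}, almost everywhere,
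\[
R'(y)=\frac{2y}{(a^2-y^2)^2}\Big\{\int_{-a}^yg+\frac{a^2-y^2}{2y}g(y)\Big\}\le0.
\]
Consequently $\int_{-a}^bg+v\int_b^{b'}g=v(a^2-b'^2)\{R(b')-R(b)\}\le0$.

\emph{(d)$\Rightarrow$(c).} The set $\Mean\cup\Mode$ is closed. If (c) fails, Lemma \ref{lem:dual} gives, after subtracting a constant, a Lipschitz $g$ with $Pg>0$ and $Qg\le0$ on this set. The value $g(0)$, the left sides of \eqref{G1} and \eqref{G2}, and their reflections are integrals of $g$ against positive multiples of laws in this set. Thus $g\in\cG$, contradicting (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $g=\varphi_{c,\eta}-\frac{c^2-\eta^2}{2\eta}\one_{(0,\eta]}$. We show that $g\in\cG$, which gives \eqref{tooth}. We have $g\le0$ on $(-\infty,\eta]$, and $\int_0^bg=-(c^2-b^2)_+/2$ for $b\ge\eta$. Hence \eqref{G1} holds for $g$ and its reflection. These two inequalities imply \eqref{G2} wherever the function is nonpositive at $b$. The only remaining case is $g$ itself with $\eta<b\le c$. There the left side of \eqref{G2} equals
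\[
-\tfrac12(a^2-c^2)_+-\tfrac12(c^2-b^2)+\tfrac12(a^2-b^2)\le0.
\]

Letting $\eta\downarrow0$ in \eqref{tooth} proves (a)$\Rightarrow$(b). Under (b) we have $f_0>0$, since otherwise $P$ is concentrated on $(0,\infty)$ and $D_P(c)>0$ for large $c$. Lemma \ref{lem:split}(a), (b) and (d) then give (c). Finally, (c)$\Rightarrow$(a) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
(a) Let $W_j=T^{-1}\sum_t\one\{Z_t\in B_j\}\{g_j(\eps_t)-Q_tg_j\}$. Since $|g_j(y)|\le|y|$, Lemma \ref{lem:dev}(a) gives $\E W_j^2\le1/n$. The probability that some $W_j$ exceeds its threshold in \eqref{general} is at most $\sum_j\alpha/(2j^2)<\alpha$. For every true hypothesis, the left side of \eqref{general} is at most $W_j$.

(b) By Lemma \ref{lem:dual} and countability, there is a function $g$ in our list with $P_Zg>s:=\sup_{\cN}Qg$ with positive probability. The finite signed measure $B\mapsto\E[\one\{Z_1\in B\}\{g(\eps_1)-s\}]$ is then positive on some Borel set. By regularity it is positive on an open set, and hence on a dyadic cube. For the corresponding $j$, the left side of \eqref{general} has a positive almost sure limit by the ergodic theorem. The right side tends to zero.

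(c) Consider the Borel set of pairs $(z,\pi)$ with $\pi(\cN)=1$ and $\int Q\,\pi(dQ)=P_z$. Its sections are nonempty for almost every $z$. The Jankov--von Neumann theorem (Kechris, 1995, Theorem 18.1) provides a universally measurable selection $z\mapsto\pi_z$. Independently over $t$, draw $Z_t$, then $Q_t\sim\pi_{Z_t}$, then $\eps_t\sim Q_t$. Let $\cF_t$ be generated by $(Z_u,Q_u)_{u\le t}$ and $(\eps_u)_{u\le t-h}$. This process satisfies $\mathbb H_0(\cN)$ and has the required distribution of observables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(a) Put $\bar Q=T^{-1}\sum_tQ_t$ and $p_\eta=\bar Q(0,\eta]$. By Markov's inequality, $\bar Qy^2\le1/\gamma$ with probability at least $1-\gamma$. We apply Lemma \ref{lem:dev}(b) to the variables
\begin{gather*}
\pm\big\{\chi(\tau\varphi_{c,\eta}(\eps_t))-\tau Q_t\varphi_{c,\eta}\big\}-\tau^2Q_ty^2,\\
\pm\lambda\one\{0<\eps_t\le\eta\}-(e^{\pm\lambda}-1)Q_t(0,\eta].
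\end{gather*}
Its hypothesis holds because $e^{\pm\chi(u)}\le1\pm u+u^2$ and $1+u\le e^u$. For $0<\lambda\le1$, we have $1-e^{-\lambda}\ge\lambda/(1+\lambda)$ and $e^\lambda-1\le\lambda+\lambda^2$. Also $x/(n\tau)=\tau/\gamma$. A union bound shows that each of the following two lines holds, simultaneously over the grids, with probability at least $1-3\gamma$:
\begin{align}
\widehat A_{c,\eta}-2\tau/\gamma&\le\bar Q\varphi_{c,\eta},&p_\eta&\le\widehat U_\eta;\label{ev1}\\
\bar Q\varphi_{c,\eta}&\le\widehat A_{c,\eta}+2\tau/\gamma,&\widehat U_\eta&\le(1+3\lambda)p_\eta+4x_{\eta,\lambda}/(n\lambda).\label{ev2}
\end{align}
Under the null, $\bar Q$ satisfies \eqref{tooth}, so \eqref{ev1} precludes \eqref{test}. Accounting for both signs gives level $6\gamma=\alpha$.

\medskip
(b) By Theorem \ref{thm:sets}(c), i.i.d.\ errors from any $Q\in\cC_1$ satisfy the null. The total variation distance between $P^{\otimes T}$ and $Q^{\otimes T}$ is at most $\sqrt T\,H(P,Q)$. This proves the bound on the power of every test.

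For our test, use the natural filtration, so that $\bar Q=P$. If $P$ has a mode at zero, then $H(P)=0$. By symmetry, let it have a mode $M>0$ and density $f$ away from $M$. A uniform law with endpoint $M$ has second moment at least $M^2/4$, so $M<2$. Below, $C$ denotes constants depending only on $\alpha$.

Put $\epsilon=4\tau/\gamma$. Then $6\sqrt{x/T}\le\epsilon\le C\sqrt{\log T/T}$, and in particular $\epsilon\ge T^{-1/2}$. As $H(P)^2\le2$, we may assume that $\epsilon$ is below a small constant. In \eqref{ev2}, choose the largest $\lambda\in I$ not exceeding $\min\{1,\sqrt{x/(Tp_\eta)}\}$. This gives
\[
\widehat U_\eta\le p_\eta+11\sqrt{p_\eta x/T}+7x/T\le(\sqrt{p_\eta}+\epsilon)^2.
\]
If the test does not reject on the event \eqref{ev2}, it follows that
\begin{equation}\label{approx}
P\varphi_{c,\eta}\le\epsilon+\frac{c^2-\eta^2}{2\eta}(\sqrt{p_\eta}+\epsilon)^2\qquad(\eta\in I,\ c\in J,\ \eta<c).
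\end{equation}
It suffices to show that \eqref{approx} implies $H(P)^2\le C\epsilon^2\log(1/\epsilon)$.

\emph{Step 1: raising the density.} For $\Lambda>0$, let $\widetilde P$ be obtained from $P$ by replacing $f$ with $\max\{f,\Lambda\}$ on $(0,M)$. This measure is unimodal about $M$, and the right limit of its density at zero is at least $\Lambda$. Let $\nu$ be the added mass. We claim that $\Lambda$ can be chosen so that
\begin{equation}\label{raise}
\nu\le C\epsilon,\qquad H(P,\widetilde P)^2\le C\epsilon^2\log(1/\epsilon),\qquad\sup_{c\ge M}D_{\widetilde P}(c)\le C\epsilon.
\end{equation}

If $M\le\epsilon^3$, take $\Lambda=2/\epsilon$. Then $H(P,\widetilde P)^2\le\nu\le2\epsilon^2$. For $y>\epsilon$ we have $f(y)\le1/(y-M)\le\Lambda$. Hence
\[
D_{\widetilde P}(c)\le\int_{(0,c]}y\,(d\widetilde P-\Lambda\,dy)\le\epsilon(1+\nu),
\]
and \eqref{raise} follows.

If $M>\epsilon^3$, take
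\[
\Lambda=\min_{\eta\in I,\ \eta<M}(\sqrt{p_\eta}+\epsilon)^2/\eta.
\]
For $y\in[\epsilon^2M,M]$, the interval $[y/2,y)$ contains some $\eta\in I$, because $y\ge T^{-5/2}$. If $y<M$, then $p_\eta\le\eta f(y)$. We obtain
\[
\epsilon^2/2\le\Lambda\le8/M,\qquad\sqrt\Lambda\le\sqrt{f(y)}+\epsilon\sqrt{2/y}\quad(\epsilon^2M\le y<M).
\]
Splitting the integrals at $\epsilon^2M$ gives
\[
H(P,\widetilde P)^2\le8\epsilon^2+4\epsilon^2\log(1/\epsilon),\qquad\nu\le8\epsilon^2+\int_0^M2\epsilon\sqrt{2\Lambda/y}\,dy\le24\epsilon.
\]
Now let $\eta$ attain the minimum defining $\Lambda$. Since $p_\eta\le\Lambda\eta$, we have $\int_0^\eta(f-\Lambda)_+\le\int_0^\eta(\Lambda-f)_+\le\nu$. Thus $\int_{(0,\eta]}y\,d\widetilde P\le\Lambda\eta^2/2+2\nu$. The added mass contributes at most $2\nu$ to $\int_{(\eta,c]}y\,d\widetilde P$. For $c\ge M$, therefore,
\[
D_{\widetilde P}(c)\le P\varphi_{c,\eta}-\Lambda(c^2-\eta^2)/2+4\nu.
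\]
If $c\le T$, round $c$ up to $c'\in J$. The function $P\varphi_{c,\eta}$ is nondecreasing in $c$, and $\Lambda(c'^2-c^2)/2\le8T^{3/2}T^{-3}\le8\epsilon$. By \eqref{approx}, $D_{\widetilde P}(c)\le9\epsilon+4\nu$. If $c>T$, then
\[
P\varphi_{c,\eta}\le1\le\frac{T^2-4}{4T}\le\Lambda(c^2-\eta^2)/2.
\]
This proves \eqref{raise}.

\emph{Step 2: adding a tail.} By Lemma \ref{lem:split}(a) and (b), $\widetilde P$ is the sum of a measure unimodal about zero and a measure $P'$ unimodal about $M$ with $P'y\le d:=C\epsilon$. Let $V$ spread mass $64d^2$ uniformly on $[-M-1/(32d),M]$. Then
\[
Vy=-d,\qquad Vy^2\le(8dM+1/4)^2.
\]
The measure $P'+V$ is unimodal about $M$ and has nonpositive first moment. By Lemma \ref{lem:split}(d), the normalization $Q$ of $\widetilde P+V$ lies in $\cC$. The mass of $\widetilde P+V$ is at least one, so
\[
Qy^2\le1/2+4\nu+(8dM+1/4)^2\le1
\]
for small $\epsilon$. Normalization at most doubles the Hellinger distance from a probability measure. Hence
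\[
H(P)\le H(P,Q)\le2\{H(P,\widetilde P)+8d\}\le C\epsilon\sqrt{\log(1/\epsilon)}.
\]

\medskip
(c) Constants may now depend on $L$ as well. An $L$-Lipschitz density satisfies $f\le\sqrt L$. Take $\eta=\lambda=\eta_0\in(T^{-1/3}/2,T^{-1/3}]$. On the event \eqref{ev2},
\[
\widehat U_\eta/\eta\le(1+3\eta)(f(0)+L\eta)+\frac{4\log(1/\gamma)}{T\eta^2}\le f(0)+C\eta.
\]
Also $4\tau/\gamma\le C\eta$ and $P\varphi_{c,0}\le P\varphi_{c,\eta}+\eta$. If the test does not reject, then $D_P(c)\le C\eta(1+c^2)$ for all $c\in J$ with $c>\eta$. Rounding up extends this to all $c\in(\eta,T]$, at a cost of at most $\sqrt L\,T^{-3}$. For $c\le\eta$ use $D_P(c)\le\eta$, and for $c>T$ use $D_P(c)\le1$. The same argument applies to $\check P$. With probability at least $1-6\gamma$, non-rejection thus implies $\rho(P)\le CT^{-1/3}$.

For the lower bound, let $b=\sqrt5-2$ and $c=(1+b)/2$. By \eqref{triangle} and Theorem \ref{thm:closed}, the law $P_0$ with density $f_b$ lies in $\cC_1$ and has $D_{P_0}(c)=0$. For small $\eta$, let $P$ have density
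\[
\frac{f_b(y)-\frac12(\eta-|y|)_+}{1-\eta^2/2}.
\]
This density is unimodal and 2-Lipschitz, and $Py^2\le1/2$. We have
\[
(1-\eta^2/2)D_P(c)=c^2\eta/4-\eta^3/12.
\]
Since $f_b\ge1/2$ near zero, $H(P,P_0)^2\le C\eta^3$ with an absolute constant $C$. Take $\eta=\kappa T^{-1/3}$, with $\kappa$ small enough that $\sqrt T\,H(P,P_0)\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
(a) Write $K_\delta(y)=\delta^{-2}K(y/\delta)$. Taylor's theorem and a change of variables give
\[
|Q_tK_\delta-q_t'(0)|\le C\delta^{s-1},\qquad Q_tK_\delta^2\le C\delta^{-3}.
\]
Apply Lemma \ref{lem:dev}(a) at the three vertices of $\Theta$. The quantity $\E\|S(\theta)-\bar\Delta(\theta)\|^2$ is at most $C/n$ at the first two. At the third, it is at most
\[
C\{(n\delta^3)^{-1}+\delta^{2s-2}\}=2C\delta^{2s-2}.
\]
Markov's inequality and linearity in $\theta$ give $\|S(\theta)-\bar\Delta(\theta)\|\le Cr(\theta)$ for all $\theta$, with probability at least $1-\alpha$. Both assertions follow.

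(b) The standard normal density $\phi$ has $\Delta_\theta=0$ for every $\theta$. Fix a smooth odd function $u$ supported in $[-1,1]$ with $yu(y)\ge0$ and $u'(0)>0$. For small $\kappa$, the function
\[
q(y)=\phi(y)+\kappa\{T^{-1/2}u(y)+\delta^su(y/\delta)\}
\]
is a density satisfying the assumptions. The first perturbation adds a positive multiple of $\kappa T^{-1/2}$ to each of the three functionals in $\Delta_\theta$. The second decreases none of them and adds $\kappa\delta^{s-1}u'(0)$ to the derivative. Hence $\Delta_\theta$ is at least a constant multiple of $\kappa r(\theta)$. Moreover,
\[
H(q,\phi)^2\le\int(q-\phi)^2/\phi\le C\kappa^2(T^{-1}+\delta^{2s+1})=2C\kappa^2/T.
\]
For small $\kappa$, the two sample distributions are within total variation distance $\alpha$. Under $\phi$, each $\theta$ is excluded with probability at most $\alpha$.
\end{proof}

\section{Technical Lemmas and Their Proofs}\label{sec:lemmas}

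\begin{lemma}\label{lem:split}
Let $P$ be a finite measure with finite first moment, unimodal about $M>0$, with density $f$ away from $M$ and $f_0=f(0+)$. For $\ell\in[0,f_0]$, let $P_\ell$ have density $\min\{f,f_0-\ell\}$ on $(-\infty,0)$, density $(f-\ell)_+$ on $(0,\infty)$, and the same atom at $M$ as $P$.
\begin{enumerate}
\item $P_\ell$ is unimodal about $M$, and $P-P_\ell$ is unimodal about zero.
\item If $f_0>0$, then $P_\ell y=D_P(c)$ for some $\ell$ and some $c\ge M$.
\item If $P\psi\le0$ for an integrable central score $\psi$, then $P_\ell y\le0$ for some $\ell$.
\item If $Py\le0$, then $P$ is the sum of a measure unimodal about $M$ with first moment zero and a measure unimodal about zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $f\le f_0$ on $(-\infty,0)$ and $f\ge f_0\ge\ell$ on $(0,M)$, which gives the first claim. The density of $P-P_\ell$ is $(f-f_0+\ell)_+$ on the negative half-line, where it is nondecreasing. On the positive half-line it is $\min\{f,\ell\}$, which is nonincreasing.

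(b) Let $\check f(y)=f(-y)$ and $k=f+\check f$. On $(M,\infty)$, the function $k$ is nonincreasing and tends to zero. Put $c=\inf\{y>M:k(y)\le f_0\}$. Then $k(c+)\le f_0\le k(c-)$. If $c=M$, the second inequality follows from $f(M-)\ge f_0$, and in that case also $f(M+)\le f_0\le f(M-)$. We can therefore choose $\ell$ with
\[
f(c+)\le\ell\le f(c-),\qquad\check f(c+)\le f_0-\ell\le\check f(c-).
\]
In particular $\ell\in[0,f_0]$. Almost everywhere on $(0,c)$ we have $f\ge\ell$ and $\check f\ge f_0-\ell$. Both inequalities are reversed on $(c,\infty)$. Thus
\[
P_\ell y=\int_{(0,c]}y\,dP-\frac{\ell c^2}2-\frac{(f_0-\ell)c^2}2+\int_{(-\infty,-c)}y\,dP=D_P(c).
\]

(c) Write $\psi(y)=yw(|y|)$ and $m(c)=\int_{[-c,c]}y\,dP$. We first show that $m(c)\le0$ for some $c\in(M,\infty]$. Suppose not. For $r>0$, the set $A_r=\{y\ne0:w(|y|)>r\}$ is empty or a symmetric interval with zero removed. If its radius is at most $M$, then $\int_{A_r}y\,dP\ge0$, because $f(y)\ge f(-y)$ on $(0,M)$. If its radius exceeds $M$, as it does for $r<w(2M)$, then this integral is positive. Fubini's theorem gives $P\psi=\int_0^\infty\int_{A_r}y\,dP\,dr>0$, a contradiction.

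If $c=\infty$, take $\ell=0$, for which $P_\ell=P$. Otherwise take $\ell=f(c+)$. We must have $\ell\le f_0$. Indeed, if $\ell>f_0$, then $f\ge f_0\ge\check f$ on $(0,c)$, with $f>f_0$ on $(M,c)$, and so $m(c)>0$. Now $f\ge\ell$ on $(0,c)$ and $f\le\ell$ on $(c,\infty)$. On $[-c,0)$ we have $\min\{f,f_0-\ell\}\ge f-\ell$. It follows that
\[
P_\ell y\le\int_{(0,c]}y\,dP-\frac{\ell c^2}2+\int_{[-c,0)}y\,dP+\frac{\ell c^2}2=m(c)\le0.
\]

(d) Multiply the density on $(-\infty,0)$ by a factor in $[0,1]$ that makes the first moment zero. The result is still unimodal about $M$. The part removed has a nondecreasing density on $(-\infty,0)$ and no other mass, so it is unimodal about zero.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\cN\subset\cP$ be closed and $P\in\cP\setminus\mix(\cN)$. Then $Pg_j>s_j(\cN)$ for one of the functions $g_j$ in \eqref{general}.
\end{lemma}

\begin{proof}
The set $\mix(\cN)$ is convex, and we show that it is closed. Let $P_i=\int Q\,\pi_i(dQ)$ converge in $\cP$, with $\pi_i(\cN)=1$. Then $|y|$ is uniformly integrable under $(P_i)$. Hence there is a continuous $\Phi\ge0$ with $\Phi(y)/|y|\to\infty$ as $|y|\to\infty$ and $\sup_iP_i\Phi<\infty$. The sets $\{Q:Q\Phi\le R\}$ are compact in $\cP$, so $(\pi_i)$ is tight by Markov's inequality. Any weak limit point $\pi$ is concentrated on $\cN$. Testing against bounded continuous functions shows that $\int Q\,\pi(dQ)=\lim_iP_i$.

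By the separation theorem, there is a continuous $g$ of at most linear growth with $Pg>\sup_{\cN}Qg$. Choose a continuous $\tilde g\le g$ with finitely many rational linear pieces that is uniformly close to $g$ on a large interval and bounded in absolute value by a fixed multiple of $1+|y|$. Then $P(g-\tilde g)$ can be made arbitrarily small, so $\tilde g$ also separates. Subtracting $\tilde g(0)$ and multiplying by a small positive rational number gives one of the $g_j$.
\end{proof}

\begin{lemma}\label{lem:dev}
Let $\xi_t$ be $\cF_{t+h}$-measurable and $\bar\xi=T^{-1}\sum_{t=1}^T\xi_t$.
\begin{enumerate}
\item If the $\xi_t$ are square-integrable vectors with $\E[\xi_t\mid\cF_t]=0$, then $\E\|\bar\xi\|^2\le(nT)^{-1}\sum_t\E\|\xi_t\|^2$.
\item If the $\xi_t$ are scalars with $\E[e^{\xi_t}\mid\cF_t]\le1$, then $\mathbb P(\bar\xi>x/n)\le e^{-x}$ for all $x>0$.
\end{enumerate}
\end{lemma}

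\begin{proof}
Let $\Sigma_1,\dots,\Sigma_h$ be the sums of $\xi_t$ over the residue classes modulo $h$. In (a), each $\Sigma_i$ is a sum of martingale differences, and $\|\sum_i\Sigma_i\|^2\le h\sum_i\|\Sigma_i\|^2$. In (b), iterated expectations give $\E e^{\Sigma_i}\le1$. By convexity,
\[
\E e^{n\bar\xi}=\E\exp\Big(h^{-1}\sum_i\Sigma_i\Big)\le1,
\]
and Markov's inequality completes the proof.
\end{proof}

\end{document}
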